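\documentclass[11pt]{article}
\usepackage{amssymb,latexsym,amsmath}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}

\newcommand{\pf}{\noindent{\em Proof: }}
\newcommand{\epf}{\hfill\hbox{\rule{3pt}{6pt}}\par\medskip}
\newcommand{\claim}[1]{\par\medskip\noindent{\bf Claim #1.} }
\newcommand{\pfclaim}[1]{\par\smallskip\noindent{\bf Proof of Claim #1.} }
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tr}{\mathrm{tr}}

\begin{document}

\title{A valency bound for association schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
This paper is about the eigenvalues of the graphs in a symmetric association scheme with a fixed number of classes (see the next section and \cite{bcn} for definitions). Koolen and Qiao \cite[Thm 1.1]{KQ} proved the following valency bound: for fixed $D\geq 2$ and $0<\alpha<1$, only finitely many coconnected non-bipartite distance-regular graphs of diameter $D$ have smallest eigenvalue at most $-\alpha k$, where $k$ is the valency. Their proof follows the three-term recurrence of the standard sequence, so it applies to one relation of a $P$-polynomial scheme. An extension to general schemes has to allow for three kinds of examples:
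\begin{enumerate}
\item The Odd graphs and the Hamming graphs $H(D,3)$ are primitive and have smallest eigenvalue at most $-k/2$, so the number of classes must be bounded;
\item The direct product $K_3\times K_m$ is a coconnected non-bipartite graph in an imprimitive $3$-class scheme, and has eigenvalue $-k/2$ for every $m\geq 3$;
\item The Hamming and Johnson graphs of fixed diameter have non-trivial positive eigenvalues of order $k$, so no bound on absolute values will do.
\end{enumerate}

We first show that the valency bound holds, with a power saving, for every graph in every primitive scheme.

\begin{theorem}\label{valbound}
For every integer $d\geq 1$ there is a constant $c>0$ with the following property. If $\theta\neq k$ is an eigenvalue of a graph of valency $k$ in a primitive symmetric association scheme with $d$ classes and $n$ vertices, then
$$-2n^{-c}\ \leq\ \frac{\theta}{k}\ \leq\ 1-\frac1d+2n^{-c}.$$
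In particular, for each $\alpha>0$ only finitely many primitive $d$-class schemes contain a graph with smallest eigenvalue at most $-\alpha k$.
\end{theorem}

\noindent{\bf Remarks.} (i) No metric, cometric or group structure is assumed. For a primitive distance-regular graph the theorem applies to all its distance-$i$ graphs and their unions. The theorem of \cite{KQ} also covers antipodal graphs, and we do not reprove that case.\\
(ii) The lower bound has the right form. For $d\geq2$ the Hermitian forms graph on $n=q^{d^2}$ vertices has smallest eigenvalue less than $-k/q$, so $c\leq 1/d^2$. Our proof uses compactness and gives no explicit value of $c$.\\
(iii) The Hamming graphs $H(d,q)$ with $q\to\infty$ show that $1-1/d$ is best possible.

\medskip
The bound comes from a structure theorem, which is our main result. A {\em section} of a scheme is a pair $\mathcal P\subsetneq\mathcal P'$ of equivalence relations that are both unions of classes. Its {\em order} is the number of $\mathcal P$-classes in a $\mathcal P'$-class. We write $\mu$ for the least order of a section, so that $\mu=n$ for a primitive scheme. The theorem says that if $\mu$ is large, then every eigenspace representation looks like a constant weight code of small weight.

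\begin{theorem}\label{structure}
For every integer $d\geq 1$ there is a constant $C>0$ with the following property. Let $M\geq 2$, and consider a symmetric association scheme on $X$ with classes $R_0,\ldots,R_d$ and with $\mu>M^C$. Let $u_0,\ldots,u_d$ be the cosines of any primitive idempotent. Then there are a family $\mathcal W$ of subsets of $X$ and integers $w=\lambda_0,\lambda_1,\ldots,\lambda_d$, with $1\leq w\leq M^C$, such that for all $i$:
\begin{enumerate}
\item If $(x,y)\in R_i$, then exactly $\lambda_i$ members of $\mathcal W$ contain both $x$ and $y$;
\item $|wu_i-\lambda_i|\leq 1/M$.
\end{enumerate}
\end{theorem}

For the $j$-th eigenspace of the Johnson scheme $J(v,d)$ with $v$ large, $\mathcal W$ consists of the stars of the $j$-subsets, and $\lambda_i=\binom{d-i}{j}$. For $d=2$ the theorem implies that a large primitive strongly regular graph with second eigenvalue at least $\alpha k$ is the intersection graph of a family of sets of bounded size. This is the geometric part of the theorem of Sims and Neumaier \cite{N79} on Steiner graphs and Latin square graphs. Koolen and Bang \cite{KB10} proved an analogue of the Sims--Neumaier theorem for distance-regular graphs. Theorem \ref{structure} is a result of this kind for all symmetric schemes.

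A section of order $\mu$ gives the graph $\mathcal P'\setminus\mathcal P$, whose components are complete $\mu$-partite. It follows from Theorem \ref{structure} that a scheme has a large negative eigenvalue only if it contains such a graph with few parts.

\begin{theorem}\label{sections}
For a symmetric association scheme with $d$ classes, let $\alpha$ be the maximum of $-\theta_{\min}/k$ over all graphs in the scheme. Then, with $c$ as in Theorem \ref{valbound},
$$\frac{1}{\mu-1}\ \leq\ \alpha\ \leq\ 2\mu^{-c}.$$
\end{theorem}

We also obtain the following consequences.

\begin{cor}\label{chrom}
(i) A graph in a primitive symmetric $d$-class scheme on $n$ vertices has independence number at most $2n^{1-c}$ and chromatic number at least $1+n^c/2$.

(ii) Take a sequence of primitive symmetric $d$-class schemes with $n\to\infty$, and in each of them a class, of valency $k$, and an eigenvalue $\theta$ of that class. If $\theta/k$ converges, then its limit is a non-negative rational number.
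\end{cor}

Part (i) extends the theorem of Haemers \cite{H79} that only finitely many primitive strongly regular graphs have a given chromatic number.

Some of our tools have precedents. The large cliques of Section 3 are constructed in the manner of Bose and Laskar \cite{BL67} and Metsch \cite{M91}. Clique geometries in coherent configurations were used by Sun and Wilmes \cite{SW15} and, for rank four, by Kivva \cite{K21}. The decomposition in Section 4 is a finite relative of the structure theorem of Chevalier and Hrushovski \cite{CH21} for interpretable Hilbert spaces. Such a decomposition still allows a vertex to carry a sign, or a more general label, on each clique through it, and such labels produce negative eigenvalues. The main new step is to rule the labels out.

Section 2 contains the definitions and our asymptotic notation. In Section 3 we construct the cliques, which we call flats, and in Section 4 we decompose a representation along them. Section 5 contains the key orthogonality result, which we use in Section 6 to remove the labels. The results above are deduced in Section 7, and Section 8 lists some open problems.

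\section{Preliminaries and definitions}
A (symmetric association) {\em scheme} with $d$ classes on a set $X$ of $n$ vertices is a partition of $X\times X$ into non-empty symmetric relations $R_0,\ldots,R_d$, where $R_0$ is the diagonal, whose adjacency matrices $A_0,\ldots,A_d$ span an algebra $\mathcal A$. This {\em Bose--Mesner algebra} is commutative and consists of symmetric matrices. For a relation $R$ put $R(x)=\{y\mid (x,y)\in R\}$. The valency of $R_i$ is $k_i=|R_i(x)|$, and we write $k(x,y)=k_i$ if $(x,y)\in R_i$. A {\em graph in the scheme} is a non-empty union of classes other than $R_0$. The scheme is {\em primitive} if all these graphs are connected, and then they have diameter at most $d$.

Each of the $d+1$ primitive idempotents $E$ of $\mathcal A$ is a multiple of the Gram matrix of a system of unit vectors $\hat x$ $(x\in X)$. Its {\em cosines} are the numbers $u_i=u(x,y)=\langle\hat x,\hat y\rangle$, where $(x,y)\in R_i$. The eigenvalue of $A_i$ on $E$ is $k_iu_i$, that is,
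\begin{equation}\label{eigen}
\sum_{y\in R_i(x)}\hat y=k_iu_i\,\hat x .
\end{equation}
Moreover $\sum_ik_iu_i=0$ unless $E$ is the trivial idempotent. See \cite[Ch. 2]{bcn} for these facts.

For a real matrix $P$ we write $\|P\|$ for the operator norm, $\|P\|_2$ for the Frobenius norm and $\|P\|_1$ for the sum of the absolute values of the entries. {\em Row sums} and {\em column sums} always mean sums of absolute values. We use Schur's bound, that $\|P\|^2$ is at most the largest row sum times the largest column sum. We also use that $\|P\|_2^2\leq\|P\|_1\max|P(a,b)|$.

\medskip
{\bf Asymptotic notation.} Until the end of Section 6 we fix $d$, a sequence of $d$-class schemes indexed by $\nu=1,2,\ldots$, real numbers $M_\nu\geq2$, and a non-principal ultrafilter on the indices. All vertices, sets, matrices and numbers are sequences indexed by $\nu$, and we suppress $\nu$. An equation or inequality is said to hold if the set of $\nu$ for which it holds belongs to the ultrafilter. For $g>0$ we write
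\begin{itemize}
\item $f\lesssim g$ if $|f|\leq M^Cg$ for some constant $C$;
\item $f\ll g$, or $f=o(g)$, if $|f|\leq M^{-C}g$ for every constant $C$;
\item $f\asymp g$ if $f\lesssim g\lesssim f$.
\end{itemize}
Exactly one of $f\ll g$ and $|f|\gtrsim g$ holds, and an integer that is $o(1)$ is zero. An estimate that holds for every member of a family (a sequence of finite sets) holds uniformly, since we can choose the worst member for each $\nu$. The reader who only wants finiteness statements may take $M_\nu=2$. Then $f\lesssim1$ means that $f$ is bounded, and $f\ll1$ that $f$ tends to zero, along the ultrafilter.

\section{Flats}
In this section we construct the sets that will form the families $\mathcal W$.

Choose one valency from each $\asymp$-class of the valencies $k_0,\ldots,k_d$, and call the chosen ones the {\em levels}. For a level $K$, let $L_K$ be the union of the classes $R_i$ with $k_i\lesssim K$. We call $x$ and $y$ {\em $K$-adjacent} if $(x,y)\in L_K$. This includes the case $x=y$, and $|L_K(x)|\asymp K$. A {\em $K$-flat}, or {\em flat of level $K$}, is a maximal clique $W$ of $L_K$ with $|W|\gtrsim K$. A class $R_i$ with $k_i\asymp K$ is {\em dense} if $|L_K(x)\cap L_K(y)|\gtrsim K$ for $(x,y)\in R_i$.

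\begin{lemma}\label{count}
Let $J$ and $K$ be levels.
\begin{enumerate}
\item[(i)] $|L_J(x)\cap L_K(y)|\lesssim JK/k(x,y)$ for all $x,y$.
\item[(ii)] If $W$ is a $K$-flat and $x\notin W$, then $|L_J(x)\cap W|\ll J$. Hence a $J$-flat $Z$ satisfies $Z\subseteq W$ or $|Z\cap W|\ll J$.
\end{enumerate}
\end{lemma}
\pf The left side of (i) depends only on the class of $(x,y)$, and its sum over all $y$ is $\lesssim JK$. For (ii), the maximality of $W$ gives $y\in W$ with $k(x,y)\gg K$. As $W\subseteq L_K(y)$, we can apply (i).
\epf

\begin{lemma}\label{exist}
Let $K$ be a level and let $x\in X$.
\begin{enumerate}
\item[(i)] Let $R_i$ be a dense class with $k_i\asymp K$. For all but $o(K)$ vertices $y\in R_i(x)$ there is a $K$-flat that contains $x$, $y$ and all but $o(K)$ vertices of $L_K(x)\cap L_K(y)$.
\item[(ii)] The number of $K$-flats containing $x$ is $\lesssim1$.
\end{enumerate}
\end{lemma}
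\pf For $y\in L_K(x)$ put $Q_y=L_K(x)\cap L_K(y)$. By Lemma \ref{count}(i), two vertices that are not $K$-adjacent lie together in $o(K)$ of the sets $Q_y$. So these sets contain $o(K^3)$ non-adjacent pairs in total, and for all but $o(K)$ vertices $y$ the set $Q_y$ contains only $o(K^2)$ of them. Take such a $y$ in $R_i(x)$, so that $|Q_y|\gtrsim K$. Delete from $Q_y$ every vertex that is non-adjacent to more than a third of $Q_y$. This removes $o(K)$ vertices, and neither $x$ nor $y$. Any two remaining vertices have at least $|Q_y|/3$ common neighbours, so they are $K$-adjacent. A maximal clique containing the remaining vertices is the flat required in (i).

If $W$ is any $K$-flat containing $x$, then all but $o(K)$ vertices $y\in W$ have $k(x,y)\asymp K$, and the class of such a pair is dense. So we can choose the above $y$ in $W$. Then $W\subseteq Q_y$, and by Lemma \ref{count}(ii) $W$ is the flat just constructed. Let $p\gtrsim K$ be the least value of $|Q_y|$ over the dense classes of level $K$. We have shown that the $K$-flats are exactly the maximal cliques of $L_K$ with at least $p/2$ vertices. In particular they form a family in the sense of Section 2. Put $e=\lceil 4|L_K(x)|/p\rceil\lesssim1$. Any $e$ distinct $K$-flats through $x$ would cover at least $ep/2-o(K)>|L_K(x)|$ vertices of $L_K(x)$. This shows (ii).
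\epf

Although the flats were found by approximation, their incidence structure is exactly regular.

\begin{prop}\label{types}
The indices of the dense classes of each level can be partitioned into sets, called types, and each flat can be given a type of its level, such that the following hold for every type $t$ of level $K$.
\begin{enumerate}
\item[(i)] There are numbers $\pi_i\asymp K$ $(i\in t)$ such that, for every flat $W$ of type $t$ and every $x\in W$, the size of $R_i(x)\cap W$ is $\pi_i+o(K)$ if $i\in t$, and $o(K)$ otherwise.
\item[(ii)] The number $b_t(x,y)$ of flats of type $t$ containing $x$ and $y$ depends only on the class $R_i$ of $(x,y)$. If $k_i\asymp K$, then it is $1$ for $i\in t$ and $0$ for $i\notin t$. The number $w_t=b_t(x,x)$ satisfies $1\leq w_t\lesssim1$.
\item[(iii)] If $(x,y)\in R_i$ with $i\in t$, then the unique $K$-flat containing $x$ and $y$ contains all but $o(K)$ vertices of $L_K(x)\cap L_K(y)$.
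\item[(iv)] If $W$ has type $t$ and $x,y\in W$ satisfy $(x,y)\in R_i$ with $i\in t$, then every flat, of any level, that contains $x$ and $y$ contains $W$.
\end{enumerate}
\end{prop}
\pf Let $R$ be the union of the dense classes of level $K$. By Lemma \ref{exist}, $R(y)$ differs in $o(K)$ vertices from the union of the $K$-flats through $y$. Call a pair $x,y$ in a $K$-flat $W$ {\em generic} if $(x,y)\in R$ and every flat containing $x$ and $y$ contains $W$. By Lemmas \ref{count}(ii) and \ref{exist}(ii), each $x\in W$ forms a generic pair with all but $o(K)$ vertices of $W$.

Let $(x,y)\in R_i$ be a generic pair in $W$, and let $R_j\subseteq R$. The other $K$-flats through $y$ do not contain $x$, so they meet $R_j(x)$ in $o(K)$ vertices. Therefore
$$|R_j(x)\cap W|=\pi_{ij}+o(K),\qquad\mbox{where }\pi_{ij}=|R_j(x)\cap R(y)|$$
depends only on $i$ and $j$. The same holds with $x$ and $y$ interchanged. Any two vertices of $W$ form generic pairs with a common vertex, so $|R_j(x)\cap W|$ is independent of $x\in W$ up to $o(K)$. Define the type of $W$ as the set of $j$ for which this number is $\gtrsim K$. For each $i$ in the type, $W$ contains a generic pair of class $R_i$, and then all these numbers are given by the $\pi_{ij}$. So two types that meet are equal, and (i) holds. By Lemma \ref{exist}(i) every dense class belongs to a type.

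Let $R_t=\bigcup_{i\in t}R_i$. Then $R_t(x)$ differs in $o(K)$ vertices from the union of the flats of type $t$ through $x$, and so
$$|R_t(x)\cap R_t(y)|=b_t(x,y)\sum_{i\in t}\pi_i+o(K).$$
The left side depends only on the class of $(x,y)$. As $b_t(x,y)$ is an integer, so does $b_t(x,y)$. On the class $R_i$ its value is $k_i^{-1}\sum_W|R_i(x)\cap W|$, summed over the flats of type $t$ through $x$. If $k_i\asymp K$ and $i\notin t$, this is $o(1)$ and hence $0$. If $i\in t$, a generic pair shows that it is $1$. This gives (ii).

For $i\in t$, Lemma \ref{exist}(i) shows that $|L_K(x)\cap L_K(y)|=\sum_{j\in t}\pi_j+o(K)$ for one pair in $R_i$, and hence for all of them. This gives (iii). Finally, by (ii) the pair in (iv) lies in as many flats as a generic pair of $W$ of the same class. This gives (iv).
\epf

It follows from (iv) that, for any types $r$ and $t$, the function $b_t$ takes the same value on all classes in $r$. This value is the number of flats of type $t$ containing any given flat of type $r$.

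\section{Decomposition of a representation}
In this section we show that the cosines of a primitive idempotent are carried by the flats of a single type. We say that the cosines $u$ are {\em constant on} a type $r$ if $u_i-u_j\ll1$ for all $i,j\in r$.

\begin{prop}\label{apex}
Let $E$ be a primitive idempotent with cosines $u$. There are a type $t$, of level $K$ say, with $|u_i|\gtrsim1$ for some $i\in t$, and for each flat $W$ of type $t$ a positive semidefinite matrix $\Gamma_W$ indexed by $W$, with rank $\lesssim1$ and entries $\lesssim1$, such that for all $x,y\in X$
\begin{equation}\label{decomp}
u(x,y)=\sum_{W\ni x,y}\Gamma_W(x,y)+o(1).
\end{equation}
If $|\sum_{j\in t}k_ju_j|\gtrsim K$, and in particular if $u$ is constant on $t$, then for all $x,y\in X$
\begin{equation}\label{plain}
u(x,y)=b_t(x,y)/w_t+o(1).
\end{equation}
\end{prop}
We call $t$ the {\em apex} of $E$, and we call $E$ {\em plain} if (\ref{plain}) holds.

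\medskip
\pf Among the indices $i$ with $|u_i|\gtrsim1$, which include $i=0$, choose one with $k_i$ maximal. Let $K\asymp k_i$ be its level. Then $u(y,z)\ll1$ unless $y$ and $z$ are $K$-adjacent. By (\ref{eigen}), $\sum_{y,z\in R_i(x)}u(y,z)=k_i^2u_i^2\gtrsim K^2$. So some $y\in R_i(x)$ is $K$-adjacent to $\gtrsim K$ vertices of $R_i(x)$, and $R_i$ is dense. Let $t$ be the type containing $i$. For a flat $W$ of type $t$ and $x\in W$ put
$$x_W=\frac{1}{k_iu_i}\sum_{y\in R_i(x)\cap W}\hat y .$$
Then $\|x_W\|\lesssim1$, and $\hat x=\sum_{W\ni x}x_W$ by (\ref{eigen}) and Proposition \ref{types}(ii). Lemma \ref{count}(ii) gives $\langle x_W,\hat z\rangle\ll1$ for $z\notin W$, and then $\langle x_W,z_{W'}\rangle\ll1$ for $W'\neq W$. Hence (\ref{decomp}) holds with the Gram matrices $\Gamma'_W(x,y)=\langle x_W,y_W\rangle$ in place of $\Gamma_W$.

Let $j\in t$ and $x,z\in W$. Taking the inner product of (\ref{eigen}) for $R_j$ with $z_W$, we find
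\begin{equation}\label{local}
\sum_{y\in R_j(x)\cap W}\Gamma'_W(y,z)=k_ju_j\Gamma'_W(x,z)+o(K).
\end{equation}
For $y\in R_j(x)\cap W$ we have $\Gamma'_W(x,y)=u_j+o(1)$. Multiplying (\ref{local}) by $u_j$ and summing over $j\in t$ therefore gives
\begin{equation}\label{square}
(\Gamma'_W)^2(x,z)=\gamma\,\Gamma'_W(x,z)+o(K),\qquad \gamma=\sum_{j\in t}k_ju_j^2\asymp K.
\end{equation}
So every eigenvalue $\xi$ of $\Gamma'_W$ satisfies $\xi(\xi-\gamma)\ll K^2$, and is either $o(K)$ or $\gamma+o(K)$. Let $\Gamma_W$ be the part of the spectral decomposition of $\Gamma'_W$ that belongs to the eigenvalues of the second kind. Its rank is $\lesssim1$, because $\tr\,\Gamma'_W\lesssim K$. We have $(\Gamma'_W)^2(x,x)=\gamma\Gamma_W(x,x)+o(K)$. Comparing with (\ref{square}), we see that the positive semidefinite matrix $\Gamma'_W-\Gamma_W$ has diagonal entries $o(1)$. So all its entries are $o(1)$, and (\ref{decomp}) follows.

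Summing (\ref{local}) over $j\in t$ gives
$$\sum_{y\in W}\Gamma'_W(y,z)=\Big(\sum_{j\in t}k_ju_j\Big)\Gamma'_W(x,z)+o(K).$$
If $|\sum_{j\in t}k_ju_j|\gtrsim K$, then up to $o(1)$ the entry $\Gamma'_W(x,z)$ is independent of $x$, and by symmetry also of $z$. So all entries are $u_i+o(1)$, and $u(x,y)=u_ib_t(x,y)+o(1)$. Taking $x=y$ we obtain (\ref{plain}).
\epf

\section{An orthogonality result}
In this section we compare two systems of vectors supported on flats. If the matrix of their inner products has small operator norm, then its entries could still be as large as the supports allow, as happens for a Hadamard matrix. We show that this does not occur in a scheme.

A {\em frame} of level $J$ is a real matrix $\bh$ with columns indexed by $X$ and with entries $\lesssim1$, together with the following data:
\begin{itemize}
\item for each row $h_a$, a $J$-flat $Z_a$ containing its support, each flat being used for $\lesssim1$ rows;
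\item a matrix $H\in\mathcal A$ such that $\bh^T\bh-H$ has row sums $o(J)$.
\end{itemize}
Each vertex lies in $Z_a$ for $\lesssim 1$ indices $a$. So $\bh$ has row sums $\lesssim J$ and column sums $\lesssim1$, and a set $V\subseteq X$ contains $Z_a$ for $\lesssim|V|/J$ indices $a$.

The following lemma allows us to cancel a factor $\bh^T$, even though $\bh$ may have very small singular values.

\begin{lemma}\label{cancel}
Let $\bh$ be a frame of level $J$, and let $s>0$. Let $\Phi$ be a matrix with rows indexed by $X$ and with row sums $\lesssim1$. Let $T$ be a matrix with entries $\lesssim s$ and with $\|T-\bh\Phi\|_1\ll n$. If $\|\bh^TT\|_2^2\ll nJs$, then $\|T\|_2^2\ll ns$.
\end{lemma}
\pf Suppose that $\|T\|_2^2\gtrsim ns$. Put $N=\bh/\sqrt J$, so that $\|N\|\lesssim1$ and $\|N^TT\|_2\ll\|T\|_2$. For row indices $a,b$ let
$$k(a,b)=\max\{k(x,y)\mid x\in Z_a,\ y\in Z_b\},\qquad \Delta(a,b)=J/k(a,b).$$
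Then $k(a,b)\gtrsim J$ and $k(a,a)\asymp J$. For fixed $a$ and any level $K$,
\begin{equation}\label{near}
\#\{b\mid k(a,b)\lesssim K\}\lesssim K/J,
\end{equation}
because these flats $Z_b$ all lie in $L_K(x)$ for any $x\in Z_a$. Call a square matrix $P$ {\em controlled} if $P(a,b)\lesssim\Delta(a,b)$ for all $a,b$.

\claim{1} Controlled matrices have row and column sums $\lesssim1$, and a product of two of them is controlled. The matrices $I$ and $NN^T$ are controlled.
\pfclaim{1} The first statement follows from (\ref{near}). Let $D=\sum_iA_i/k_i$. Since $D^2\in\mathcal A$ has row sums $(d+1)^2$, we have $D^2(x,y)\leq(d+1)^2/k(x,y)$. Choose $x\in Z_a$ and $y\in Z_b$ with $k(x,y)=k(a,b)$. For every index $c$ and every $z\in Z_c$ we have $\Delta(a,c)\Delta(c,b)\leq J^2D(x,z)D(z,y)$. Averaging over $z\in Z_c$ and summing over $c$ gives $\Delta^2(a,b)\lesssim JD^2(x,y)\lesssim\Delta(a,b)$. Finally, $\Delta(a,a)\asymp1$, and $NN^T(a,b)\lesssim|Z_a\cap Z_b|/J\lesssim\Delta(a,b)$ by Lemma \ref{count}(i).
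\epf

For a level $K\geq J$, call $P$ {\em $K$-good} if it is controlled, has entries $\lesssim J/K$, and satisfies
$$\|PN\|\ll1\qquad\mbox{and}\qquad\|PT\|_2\gtrsim\|T\|_2 .$$

\claim{2} There is a $J$-good matrix.
\pfclaim{2} Every eigenvalue of $N^TN$ is within $o(1)$ of one of the at most $d+1$ distinct eigenvalues $\lambda$ of $H/J$. Let $f(\xi)=\prod(1-\xi/\lambda)$, the product being over those $\lambda$ with $|\lambda|\gtrsim1$. Its coefficients are $\lesssim1$, so $P=f(NN^T)$ is controlled. The number $\|PN\|^2$ is the maximum of $\xi f(\xi)^2$ over the eigenvalues $\xi$ of $N^TN$, and this is $o(1)$. As $f(0)=1$, we have $\|PT-T\|_2\lesssim\|N^TT\|_2\ll\|T\|_2$.
\epf

Let $K$ be the largest level for which there is a $K$-good matrix $P$. For a $K$-flat $Y$ let $\mathcal I_Y=\{a\mid Z_a\subseteq Y\}$, a set of size $\lesssim K/J$. Let $P_Y$ be the matrix that agrees with $P$ on $\mathcal I_Y\times\mathcal I_Y$ and is zero elsewhere. Put
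$$S=\sum_YP_Y^TP_Y .$$
Each index lies in $\lesssim1$ of the sets $\mathcal I_Y$. By Claim 1, both $P^TP$ and $S$ are controlled and have entries $\lesssim J/K$.

\claim{3} $\|SN\|\ll1$ and $\|ST\|_2\ll\|T\|_2$.
\pfclaim{3} Fix $Y$ and $b\notin\mathcal I_Y$, and choose $y\in Z_b\setminus Y$. If $a\in\mathcal I_Y$ and $k(a,b)\lesssim K$, then $Z_a\subseteq L_K(y)\cap Y$. By Lemma \ref{count}(ii) there are $o(K/J)$ such $a$. For all other $a\in\mathcal I_Y$ we have $P(a,b)\ll J/K$. Thus the block of $P$ with rows in $\mathcal I_Y$ and columns outside $\mathcal I_Y$ has column sums $o(1)$, and so it has norm $o(1)$ by Schur's bound. Consequently $\|P_YN\|\leq\|PN\|+o(1)\ll1$.

The matrix $D_Y=P_Y^TP_YN$ is supported on $\mathcal I_Y\times Y$. Each row and each column meets $\lesssim1$ of these rectangles, so the Cauchy--Schwarz inequality gives $\|SN\|\lesssim\max_Y\|D_Y\|\ll1$.

Next, $\|P_Y\|_2\lesssim1$, so $\|D_Y\|_2\leq\|P_Y\|_2\|P_YN\|\ll1$. As $D_Y$ has $\lesssim K^2/J$ non-zero entries, $\|D_Y\|_1\ll K/\sqrt J$. There are $\lesssim n/K$ flats $Y$, so $\|S\bh\|_1\ll n$. Therefore
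$$\|ST\|_1\leq\|S\bh\Phi\|_1+\|S(T-\bh\Phi)\|_1\ll n.$$
The entries of $ST$ are $\lesssim s$, and hence $\|ST\|_2^2\ll ns\lesssim\|T\|_2^2$.
\epf

\claim{4} If $k(a,b)\asymp K$, then $(P^TP-S)(a,b)\ll J/K$.
\pfclaim{4} Let $\mathcal C$ be the set of $c$ with $k(c,a)\lesssim K$ and $k(c,b)\lesssim K$. For $c\notin\mathcal C$ one factor of $P(c,a)P(c,b)$ is $o(J/K)$. Since $P$ has column sums $\lesssim1$,
$$P^TP(a,b)=\sum_{c\in\mathcal C}P(c,a)P(c,b)+o(J/K).$$
Choose $x\in Z_a$ and $y\in Z_b$ with $k(x,y)\asymp K$. At most one $K$-flat contains $x$ and $y$. If $a,b\in\mathcal I_Y$ for some $Y$, then $\mathcal I_Y\subseteq\mathcal C$ and $S(a,b)$ is the part of the above sum with $c\in\mathcal I_Y$. Otherwise $S(a,b)=0$. Each term is $\lesssim J^2/K^2$, so we are done if $|\mathcal C|\ll K/J$.

If not, then $V=\bigcup_{c\in\mathcal C}Z_c$ has $\gtrsim K$ vertices, and it lies in $L_K(x)\cap L_K(y)$. So the class of $(x,y)$ is dense, and Proposition \ref{types}(iii) gives a $K$-flat $Y$ with $|V\setminus Y|\ll K$. Every vertex of $Z_a\cup Z_b$ is $K$-adjacent to all of $V$, so $a,b\in\mathcal I_Y$ by Lemma \ref{count}(ii). By the same lemma, each $Z_c$ with $c\in\mathcal C\setminus\mathcal I_Y$ has $\gtrsim J$ vertices in $V\setminus Y$. So there are only $o(K/J)$ such $c$, and the claim follows.
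\epf

Write $P^TP-S=P^-+P^+$, where $P^-$ contains the entries with $k(a,b)\lesssim K$ and $P^+$ contains the others. By Claim 4, and by (\ref{near}) for $K$ and for the lower levels, $P^-$ has row and column sums $o(1)$. So $\|P^-\|\ll1$. We have $\|P^TPN\|\ll1$ and $\|P^TPT\|_2\geq\|PT\|_2^2/\|T\|_2\gtrsim\|T\|_2$. With Claim 3 this yields
$$\|P^+N\|\ll1\qquad\mbox{and}\qquad\|P^+T\|_2\gtrsim\|T\|_2.$$
In particular $P^+\neq0$, so there is a level above $K$. Let $K^+$ be the next one. As $P^+$ is controlled and is supported on pairs with $k(a,b)\gtrsim K^+$, it is $K^+$-good. This contradicts the choice of $K$, and the lemma is proved.
\epf

We can now prove the main result of this section.

\begin{prop}\label{orth}
Let $\bh$ and $\bg$ be frames of levels $J$ and $K$, with associated matrices $H,G\in\mathcal A$. If $\|HG\|\ll JK$, then $\|\bh\bg^T\|_1\ll n$.
\end{prop}
\pf Let $Z_a$ and $W_b$ be the flats of the two frames, and put $\sigma=\bh\bg^T$. Then $\sigma(a,b)\lesssim|Z_a\cap W_b|$ and $\|\sigma\|_1\lesssim n$. The number $\|\sigma\|^2$ is the spectral radius of $\bh^T\bh\,\bg^T\bg$, so
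\begin{equation}\label{small}
\|\sigma\|^2\leq\|HG\|+o(JK)\ll JK.
\end{equation}
Suppose that $\|\sigma\|_1\gtrsim n$.

We first single out one size of intersection. The function $m(x,y)=|L_J(x)\cap L_K(y)|$ has positive values $s_1>\cdots>s_e$, where $e\leq d+1$, and its sum over all pairs is $\lesssim nJK$. Put $s_{e+1}=0$, and let $\Omega_l$ be the set of $(a,b)$ with $s_{l+1}<|Z_a\cap W_b|\leq s_l$. For $(a,b)\in\Omega_l$, every $(x,y)\in Z_a\times W_b$ has $m(x,y)\geq|Z_a\cap W_b|$, and hence $m(x,y)\geq s_l$. There are $\lesssim nJK/s_l$ such pairs $(x,y)$, and each arises from $\lesssim1$ pairs $(a,b)$. So $|\Omega_l|\lesssim n/s_l$.

Take the least $l$ with $\sum_{\Omega_l}|\sigma(a,b)|\gtrsim n$, and put $s=s_l$. Let $\tau$ be obtained from $\sigma$ by replacing the entries with $|Z_a\cap W_b|>s$ by zero. Then $\tau$ has entries $\lesssim s$, and $\|\sigma-\tau\|_1\ll n$. Using the Cauchy--Schwarz inequality on $\Omega_l$ for the lower bound, we obtain
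\begin{equation}\label{tau}
\|\tau\|_2^2\asymp ns.
\end{equation}

Let $Q=\bh^T\tau\bg$. Its entries are $\lesssim s$. Since $\bh^T\sigma\bg=\bh^T\bh\,\bg^T\bg$, we have $\|Q-HG\|_1\ll nJK$. Now $HG$ lies in $\mathcal A$, so it is symmetric. Hence $\|Q-Q^T\|_1\ll nJK$, and so $\|Q-Q^T\|_2^2\ll nJKs$. Moreover, by (\ref{small}) and (\ref{tau}),
$$|\tr(Q^2)|=|\tr(\tau\sigma^T\tau\sigma^T)|\leq\|\tau\|_2^2\,\|\sigma\|^2\ll nJKs.$$
It follows that
$$\|Q\|_2^2=\tr(Q^2)+\tfrac12\|Q-Q^T\|_2^2\ll nJKs.$$

Apply Lemma \ref{cancel} to the frame $\bh$, with $T=\tau\bg/K$, $\Phi=\bg^T\bg/K$ and $s/K$ in place of $s$. This gives $\|\tau\bg\|_2^2\ll nKs$. Apply it again to the frame $\bg$, with $T=\tau^T$ and $\Phi=\bh^T$. This gives $\|\tau\|_2^2\ll ns$, contradicting (\ref{tau}).
\epf

\section{The case without small sections}
In this section we combine the last two propositions. The idea is that if the cosines vary on a flat, then by Proposition \ref{orth} they still vary on a smaller flat, and this descent can only stop at a small section.

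\begin{prop}\label{allplain}
If $\mu\gg1$, then every primitive idempotent is plain.
\end{prop}
\pf Suppose not. Among the idempotents that are not plain, choose $E$ such that the level $K$ of its apex $t$ is maximal. Let $u$ be its cosines and let $\Gamma_W$ be as in Proposition \ref{apex}. The letter $W$ will always denote a flat of type $t$. By that proposition, $u$ is not constant on $t$. Among the types on which $u$ is not constant, choose $r$ such that its level $J$ is minimal.

For a flat $Z$, of any type $r'$, let $\Gamma^Z$ be the sum of the restrictions to $Z\times Z$ of the $\Gamma_W$ with $W\supseteq Z$. Let $\Pi_Z$ be the orthogonal projection onto the vectors in $\mathbb R^Z$ with sum zero, and put $H_Z=\Pi_Z\Gamma^Z\Pi_Z$. This matrix is positive semidefinite, with rank $\lesssim1$ and entries $\lesssim1$. By (\ref{decomp}) and Proposition \ref{types}(iv), $\Gamma^Z(x,y)=u_i+o(1)$ whenever $(x,y)\in R_i$ with $i\in r'$. By Proposition \ref{types}(i) and (ii), we have $|R_i(x)\cap Z|=k_i/w_{r'}+o(|Z|)$ for $i\in r'$ and $x\in Z$. So the mean of every row of $\Gamma^Z$ is $\bar u_{r'}+o(1)$, where $\bar u_{r'}=\sum_{i\in r'}k_iu_i/\sum_{i\in r'}k_i$. Hence
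\begin{equation}\label{centred}
H_Z(x,y)=u_i-\bar u_{r'}+o(1)\qquad(x,y\in Z,\ (x,y)\in R_i,\ i\in r').
\end{equation}

This has two consequences. If the level of $Z$ is below $J$, then $u$ is constant on $r'$, so $\|H_Z\|_2\ll|Z|$. As the rank is $\lesssim1$, we find
\begin{equation}\label{below}
\tr\,H_Z\ll|Z|\qquad\mbox{for flats $Z$ of level below $J$}.
\end{equation}
If $Z$ has type $r$, then every row of $H_Z$ has an entry of absolute value $\gtrsim1$. As $H_Z(x,y)^2\leq H_Z(x,x)H_Z(y,y)$, we find
\begin{equation}\label{diag}
H_Z(x,x)\gtrsim1\qquad\mbox{for flats $Z$ of type $r$ and all $x\in Z$}.
\end{equation}

For each flat $Z$ of type $r$, use the spectral decomposition to write $H_Z=\sum h_a^Th_a$ with $\lesssim1$ row vectors $h_a$. Extend them by zero to $X$, and put $Z_a=Z$. By (\ref{centred}) and Proposition \ref{types}, these vectors are the rows of a frame $\bh$ of level $J$, with associated matrix
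$$H=\sum_{i\in r}(u_i-\bar u_r)A_i .$$
The characteristic vectors $\one_W$ of the flats of type $t$ are the rows of a frame $\bg$ of level $K$, with associated matrix $G=(b_t(x,y))_{x,y}$.

\claim{1} $\|HG\|\ll JK$.
\pfclaim{1} Let $F$ be a primitive idempotent, with cosines $v$. The eigenvalue of $H$ on $F$ is $\sum_{i\in r}k_i(u_i-\bar u_r)v_i\lesssim J$, and that of $G$ is $\sum_{i\in t}k_iv_i+o(K)\lesssim K$. We may assume that $|\sum_{i\in t}k_iv_i|\gtrsim K$, as otherwise their product is $o(JK)$. Then $|v_i|\gtrsim1$ for some $i\in t$. By (\ref{decomp}), the pairs in $R_i$ lie in flats whose type is the apex $t'$ of $F$. So either the level of $t'$ is above $K$, or $t'=t$ by Proposition \ref{types}(ii). In the first case $F$ is plain by the choice of $E$, and in the second case it is plain by Proposition \ref{apex}. Since $b_{t'}$ takes one value on the classes in $r$, the cosines $v$ are constant on $r$. So the eigenvalue of $H$ on $F$ is $o(J)$.
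\epf

Proposition \ref{orth} now gives
\begin{equation}\label{balanced}
\sum_a\sum_W|\langle h_a,\one_W\rangle|\ll n.
\end{equation}
Let $\beta$ be the number of flats of type $t$ that contain a given flat of type $r$.

\claim{2} $\beta=w_t$.
\pfclaim{2} Suppose that $\beta<w_t$. Let $R$ be the set of pairs $(x,y)$ with $b_r(x,y)\geq1$ and $b_t(x,y)>\beta$. It is a union of classes and contains $R_0$. Let $s$ be its valency. A pair belongs to $R$ if and only if it lies in some $Z\cap W$, where $Z$ has type $r$ and $Z\not\subseteq W$. Call such a pair of flats $(Z,W)$ {\em large} if $|Z\cap W|\geq s/(w_rw_t)$. For every vertex $x$, the set $R(x)$ is covered by at most $w_rw_t$ of these intersections, all containing $x$. So $x$ lies in the intersection of a large pair, and the sum of $|Z\cap W|$ over the large pairs is at least $n$. By (\ref{balanced}) there is a large pair such that $U=Z\cap W$ satisfies
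\begin{equation}\label{U}
\sum_{a:\,Z_a=Z}|\langle h_a,\one_U\rangle|\ll|U|.
\end{equation}

Let $J'$ be the level with $J'\asymp s$. As $U\times U\subseteq R\subseteq L_{J'}$ and $|U|\gtrsim J'$, the set $U$ is contained in a $J'$-flat. By Lemma \ref{count}(ii) this flat lies in both $Z$ and $W$, so it is equal to $U$. The same lemma gives $|U|\ll J$, because $Z\not\subseteq W$. Thus $U$ is a flat of level below $J$.

Every flat containing $Z$ contains $U$, so $\Gamma^U-\Gamma^Z|_U$ is positive semidefinite. Also $\Pi_U(\Gamma^Z|_U)\Pi_U=\Pi_U(H_Z|_U)\Pi_U$, because $\Gamma^Z(x,y)-H_Z(x,y)$ is a function of $x$ plus a function of $y$. Hence, by (\ref{diag}) and (\ref{U}),
$$\tr\,H_U\ \geq\ \sum_{x\in U}H_Z(x,x)-\frac1{|U|}\sum_{a:\,Z_a=Z}\langle h_a,\one_U\rangle^2\ \gtrsim\ |U|.$$
This contradicts (\ref{below}).
\epf

Let $\mathcal P'$ be the set of pairs with $b_t(x,y)=w_t$, that is, of pairs of vertices that lie in the same flats of type $t$. Let $\mathcal P$ be the set of pairs in $\mathcal P'$ with $1-u(x,y)\ll1$. Both are unions of classes. Both are equivalence relations, the second because $\|\hat x-\hat y\|^2=2-2u(x,y)$. By Claim 2 all classes in $r$ lie in $\mathcal P'$. They do not all lie in $\mathcal P$, since $u$ is not constant on $r$. So $\mathcal P\subsetneq\mathcal P'$ is a section.

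We bound its order by the polynomial argument for spherical codes \cite{DGS77}. Let $V$ be a $\mathcal P'$-class, and let $\Gamma$ be the sum of the restrictions to $V\times V$ of the $\Gamma_W$ with $W\supseteq V$. It has rank $\rho\lesssim1$, and $\Gamma(x,y)=u(x,y)+o(1)$ by (\ref{decomp}). Let $f(\xi)=\prod(\xi-u_i)/(1-u_i)$, the product being over the $i$ with $1-u_i\gtrsim1$. As $f$ has degree at most $d$, the matrix with entries $f(\Gamma(x,y))$ has rank at most $(\rho+1)^d$. On a set of vertices from distinct $\mathcal P$-classes, its entries differ by $o(1)$ from those of the identity matrix. If there were $(\rho+1)^d+1\lesssim1$ such vertices, the corresponding submatrix would be invertible, which is impossible. So the section has order at most $(\rho+1)^d\lesssim1$, contrary to $\mu\gg1$.
\epf

\section{Proofs of Theorems \ref{valbound}, \ref{structure} and \ref{sections}}
In this section we return to individual schemes and deduce the results of the introduction.

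\medskip\noindent
{\bf Proof of Theorem \ref{structure}:}
Suppose that no constant $C$ works. Then for each positive integer $\nu$ there are a number $M_\nu\geq2$, a $d$-class scheme with $\mu>M_\nu^\nu$, and a primitive idempotent for which the conclusion fails with $C=\nu$. For this sequence we have $\mu\gg1$, so the idempotent is plain by Proposition \ref{allplain}. Let $t$ be its apex, let $\mathcal W$ be the family of flats of type $t$, and let $\lambda_i$ be the value of $b_t$ on $R_i$. Then $w=w_t\lesssim1$, and $wu_i-\lambda_i\ll1$ by (\ref{plain}). So there is a constant $C_0$ such that, for infinitely many $\nu$, statements 1 and 2 hold with $1\leq w\leq M_\nu^{C_0}$. Any such $\nu>C_0$ gives a contradiction.
\epf

From now on let $c=1/(C+1)$.

\medskip\noindent
{\bf Proof of Theorem \ref{sections}:}
If $\mathcal P\subsetneq\mathcal P'$ is a section of order $\mu$, then the graph $\mathcal P'\setminus\mathcal P$ is a disjoint union of regular complete $\mu$-partite graphs. Its smallest eigenvalue is $-k/(\mu-1)$, which gives the lower bound.

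For the upper bound put $M=\mu^c$. If $M<2$, there is nothing to prove. Otherwise $\mu>M^C$, and Theorem \ref{structure} gives $u_i\geq-1/M$ for all cosines of all primitive idempotents. For an eigenvalue $\theta$ of a graph in the scheme, $\theta/k$ is a weighted mean of such cosines. So $\theta/k\geq-\mu^{-c}$.
\epf

\noindent
{\bf Proof of Theorem \ref{valbound}:}
As $\mu=n$, the lower bound follows from Theorem \ref{sections}. For the upper bound we may again assume that $M=n^c\geq2$. Apply Theorem \ref{structure} to a non-trivial primitive idempotent. Since $\sum_jk_ju_j=0$, some $u_j$ is negative, and then $\lambda_j=0$. Let $i\geq1$. A pair $(x,y)\in R_j$ is joined by a path of length at most $d$ in the graph $R_i$. Each of the $w$ members of $\mathcal W$ containing $x$ is left at some step of this path, and each step leaves exactly $w-\lambda_i$ members. Hence $w\leq d(w-\lambda_i)$, and $u_i\leq1-1/d+1/M$. Taking weighted means gives the theorem.
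\epf

\noindent
{\bf Proof of Corollary \ref{chrom}:}
(i) By the Hoffman bound \cite[Prop. 1.3.2]{bcn}, an independent set has at most $n/(1+k/|\theta_{\min}|)$ vertices, and $k/|\theta_{\min}|\geq n^c/2$ by Theorem \ref{valbound}.

(ii) Apply Proposition \ref{allplain} with $M_\nu=2$. The integers $w_t$ and $b_t(x,y)$ in (\ref{plain}) are bounded, and hence constant, on a set in the ultrafilter. So the limit of $\theta/k$ is their quotient.
\epf

\section{Open problems}
We end with three problems.
\begin{enumerate}
\item Determine the best exponent $c$ in Theorem \ref{valbound}. Is it of order $1/d^2$, as the Hermitian forms graphs suggest?
\item Decide whether Theorem \ref{valbound} holds for the undirected graphs in a non-commutative primitive coherent configuration of bounded rank. Commutativity is essential to our proof of Proposition \ref{orth}.
\item Determine the sequences $(\lambda_0,\ldots,\lambda_d)$ that occur in Theorem \ref{structure} for infinitely many primitive schemes.
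\end{enumerate}

\end{document}
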